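\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\InRad}{\operatorname{InRad}}
\newcommand{\dwp}{d_{\rm WP}}
\newcommand{\St}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ssm}{\smallsetminus}
\def\eproof{$\Box$ \medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\bf \Large The Weil-Petersson distance to the strata of every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
How far must a hyperbolic surface move, in the Weil-Petersson metric, to acquire $k$ nodes? For one node the worst case is the in-radius of Teichm\"uller space, studied by Wu and by Bridgeman and Bromberg. We answer the question for every $k$, up to universal constants. In genus $g$ the largest distance to the strata of codimension $k$ is comparable to $\sqrt{k\log g}+k\log g/\sqrt g$. Thus the growth changes from square root to linear when $k$ is about $g/\log g$. Once $k$ is at least a fixed power of $g$, almost all surfaces are this far away. The two ends of the range give the order of the in-radius and Wu's recent lower bound for the diameter of moduli space. The main tool is a localization theorem with explicit constants: if a multi-curve can be pinched at cost $r$, then it lies in a subsurface of area and perimeter $O(r^2)$, and it can be pinched at cost $13r$ in every surface that contains this subsurface.
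\end{abstract}

\section{Distances to deep strata}

Two numbers are commonly used to describe the size of moduli space in the Weil-Petersson metric. The in-radius records how hard it can be to pinch one curve, and the diameter records how hard it can be to rebuild the whole surface. In large genus they have very different orders. There is a natural sequence of invariants between them, obtained by asking for $k$ curves to be pinched. In this paper we find the order of every term of this sequence.

We first fix the setting. Let $S$ be a closed oriented surface of genus $g\ge 2$, with Teichm\"uller space $\Teich(S)$ and moduli space $\M_g$. A {\em multi-curve} $\sigma$ is a set of $|\sigma|$ disjoint, essential, pairwise non-isotopic simple closed curves. The Weil-Petersson completion $\overline{\Teich(S)}$ is the union of the strata $\St_\sigma$, where $\St_\sigma$ consists of the surfaces with nodes exactly at $\sigma$. This stratum has complex codimension $|\sigma|$. For $1\le k\le 3g-3$ put
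$$\partial_k=\bigcup_{|\sigma|\ge k}\St_\sigma,\qquad\qquad \InRad_k(g)=\sup_{X\in\Teich(S)}\dwp(X,\partial_k).$$
We write $A\asymp B$ if $A/B$ lies between two positive universal constants.

The number $\InRad_1(g)$ is the usual in-radius. Let $\operatorname{sys}(g)$ be the largest systole in genus $g$.

\begin{theorem}[{Wu \cite{Wu:inradius}, Bridgeman-Bromberg \cite{BB}}]
We have $\InRad_1(g)\asymp\sqrt{\log g}$. The ratio of $\InRad_1(g)$ to $\sqrt{2\pi\operatorname{sys}(g)}$ tends to $1$ as $g\to\infty$.
\end{theorem}

Every $\InRad_k(g)$ is at most the diameter of $\M_g$. The upper bound in the next theorem is due to Cavendish and Parlier, and the lower bound to Wu.

\begin{theorem}[{Cavendish-Parlier \cite{CP}, Wu \cite{Wu:diam}}]\label{diam}
The Weil-Petersson diameter of $\M_g$ is $\asymp\sqrt g\log g$.
\end{theorem}

We prove the following.

\begin{theorem}\label{main}
For all $g\ge2$ and $1\le k\le 3g-3$,
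$$\InRad_k(g)\ \asymp\ \sqrt{k\log g}+\frac{k\log g}{\sqrt g}.$$
\end{theorem}

The two terms agree when $k=g/\log g$. Below this value the costs of the separate nodes add like the lengths of orthogonal vectors. Above it they add linearly. Taking $k=3g-3$ gives:

\begin{corollary}\label{net}
The least $R$ for which the maximally noded surfaces are $R$-dense in $\overline{\Teich(S)}$ is $\asymp\sqrt g\log g$.
\end{corollary}

These surfaces are the vertices of the pants graph in Brock's model for the metric \cite{Brock}. The corollary implies the lower bound in Theorem \ref{diam}. The converse implication is not formal, since there are $g^{g+o(g)}$ maximally noded surfaces in moduli space.

For large $k$ the bound in Theorem \ref{main} is attained by typical surfaces. Let $\Prob_g$ be the normalized Weil-Petersson volume on $\M_g$.

\begin{theorem}\label{random}
There is a universal $c>0$ with the following property. Let $k_0(g)\to\infty$. With $\Prob_g$-probability tending to $1$, the surface $X$ satisfies
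$$\dwp(X,\partial_k)\ \ge\ c\left(\sqrt{k\log k}+\frac{k\log k}{\sqrt g}\right)\qquad\mbox{for all } k_0(g)\le k\le 3g-3.$$
\end{theorem}

We do not find optimal constants. Already for $k=1$ this would require the asymptotics of $\operatorname{sys}(g)$.

\subsubsection*{Localization}
Our upper bounds come from an inequality of Wolpert. Here $\ell_\sigma$ is the total length of $\sigma$.

\begin{theorem}[{Wolpert, \cite{Wolpert:behavior}}]\label{wolpert}
For every multi-curve $\sigma$ we have $\dwp(X,\St_\sigma)\le\sqrt{2\pi\ell_\sigma(X)}$.
\end{theorem}

Wu, and then Bridgeman and Bromberg, reversed this inequality for the systole by using its wide collar. It cannot be reversed for a general $\sigma$, since arbitrarily long curves can have strata at bounded distance from $X$. We show that what stays short is the boundary of a subsurface around $\sigma$.

A {\em piece} $Z$ is a union of components of the complement of a multi-curve, taken up to isotopy. We allow $Z=\emptyset$ and $Z=S$. Let $\partial Z$ be the multi-curve formed by the curves adjacent to $Z$. On a hyperbolic surface $X$ we make $\partial Z$ geodesic, and we let $\hat Z$ be the metric completion of $Z$. Put
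$$p_Z(X)=\mbox{length of the boundary of }\hat Z,\qquad\qquad m(Z)=|\chi(S)|-|\chi(Z)|.$$
The {\em exterior} $X\ssm Z$ has area $2\pi m(Z)$. Its components are subsurfaces with geodesic boundary and closed geodesics with $Z$ on both sides. We say that $Z$ {\em avoids} $\sigma$ if the geodesic representative of $\sigma$ lies in the exterior. This does not depend on $X$.

A {\em transplant} of $(X,Z)$ is a closed connected oriented hyperbolic surface, of any genus, obtained by replacing $\hat Z$ with another hyperbolic surface that has geodesic boundary of the same lengths. Any twists may be used. A multi-curve avoided by $Z$ is also a multi-curve in each transplant.

\begin{theorem}\label{local}
Let $X\in\Teich(S)$ and $r=\dwp(X,\St_\sigma)$. There is a piece $Z$ avoiding $\sigma$ such that
$$p_Z(X)+m(Z)\le r^2/2$$
and every transplant $X'$ of $(X,Z)$ satisfies $\dwp(X',\St_\sigma)\le 13r$.
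\end{theorem}

\subsubsection*{Strategy}
The lower bounds rest on volume. By counting triangulations we show that the $r$-neighborhood of $\partial_k$ has probability roughly at most
$$e^{C(g+r\sqrt g)}g^{-k/3}.$$
The count uses the encoding method of Sleator, Tarjan and Thurston \cite{STT}, which Rafi and Tao \cite{RT} applied to the Teichm\"uller diameter. Guth, Parlier and Young \cite{GPY} used counts and volumes of this size to bound pants lengths. This step is close in spirit to \cite{Wu:diam}, although we use no result from that paper. See also \cite{Abadie} for a related combinatorial model.

Because of the factor $e^{Cg}$, the estimate says nothing when $k\log g$ is much smaller than $g$. Theorem \ref{local} removes this factor. We transplant the exterior of $Z$ into a surface of genus about $r^2$, apply the estimate there, and carry the conclusion back with Mirzakhani's integration formula. First moment counts of subsurfaces go back to \cite{Mirzakhani:growth}; see also \cite{MT,NWX}. Finally, for small $k$ a random surface has too many short geodesics to be extremal, and we lengthen them by a surgery.

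\subsection*{Notation}
The letters $c$ and $C$ denote positive universal constants whose values may change. ``Bounded'' means bounded by such a constant. A tangent vector is represented by a harmonic Beltrami differential $\mu$, with $\|\mu\|^2=\int_X|\mu|^2dA$. This is the normalization of \cite{BB}. By \cite{Ahlfors:remarks}, a smooth path in $\Teich(S)$ with tangents $\mu_t$ can be represented by hyperbolic metrics on $S$ with trace-free derivative. The logarithmic derivative of the length of a tangent vector to $S$ is then $\operatorname{Re}\mu_t$, computed in a conformal coordinate in which the vector is real.

We measure how thin a surface is by
$$\theta(X)=\sum_{\ell_\gamma(X)<1}\log\frac1{\ell_\gamma(X)},$$
where $\gamma$ runs over the simple closed geodesics in the interior of $X$. For collars and hyperbolic trigonometry we refer to \cite{Buser}.

\section{Bounding the gradient of the perimeter}

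The gradient estimates of \cite{BB,Wu:inradius} use a collar on both sides of a geodesic. For the boundary of a piece we will only have a collar on one side, and this is enough.

\begin{lemma}\label{grad}
Suppose that the boundary components of $\hat Z$ have disjoint embedded collars in $\hat Z$ of width $\sinh^{-1}(3/4)$. Then $\|\nabla p_Z(X)\|^2\le 2p_Z(X)$.
\end{lemma}

{\bf Proof:} On the collar $A$ of a component of length $\ell$ use the coordinate $z=x+iy$, with $x\in\R/\ell\mathbb Z$ and $0\le y<y_0=\tan^{-1}(3/4)$. The metric is $|dz|/\cos y$ and $\mu=\bar\phi\cos^2y$ with $\phi$ holomorphic. By Cauchy's theorem, for each $y$,
$$d\ell(\mu)=\operatorname{Re}\int_0^\ell\phi(x)\,dx=\operatorname{Re}\int_0^\ell\phi(x+iy)\,dx.$$
Therefore
$$\int_A|\mu|^2dA=\int_0^{y_0}\!\!\int_0^\ell|\phi|^2\cos^2y\,dx\,dy\ \ge\ \frac{d\ell(\mu)^2}{\ell}\int_0^{y_0}\cos^2y\,dy\ \ge\ \frac{d\ell(\mu)^2}{2\ell}.$$
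Now sum over the collars and apply the Cauchy-Schwarz inequality. \eproof

For a non-empty multi-curve $\sigma$ define
$$F_\sigma(X)=\min\{p_Z(X)+m(Z): Z\mbox{ avoids }\sigma\}.$$
The empty piece shows that $F_\sigma\le 2g-2$. Hence $F_\sigma$ is locally the minimum of finitely many positive smooth functions.

\begin{lemma}\label{collar}
A piece that realizes $F_\sigma(X)$ satisfies the hypothesis of Lemma \ref{grad}.
\end{lemma}

{\bf Proof:} We may assume $Z\ne\emptyset$. Let $a$ be the length of a shortest essential arc in $\hat Z$ with endpoints on the boundary. The open collars of width $a/2$ are embedded and disjoint. The arc is simple, and together with the boundary components that it meets it determines a geodesic pair of pants in $\hat Z$. Remove this pair of pants to obtain a piece $Z'$. Then $Z'$ avoids $\sigma$ and $m(Z')=m(Z)+1$.

Suppose that the arc joins two components, of lengths $x$ and $y$. The third cuff has length $z$, where
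$$\cosh(z/2)=\sinh(x/2)\sinh(y/2)\cosh a-\cosh(x/2)\cosh(y/2)\le \tfrac12e^{(x+y)/2}\sinh^2(a/2).$$
So $z\le x+y+4\log\sinh(a/2)$.

Suppose instead that the arc cuts one component into segments of lengths $z_1$ and $z_2$. The other cuffs have lengths $x_i$ with $\cosh(x_i/2)=\sinh(z_i/2)\sinh(a/2)$. So $x_1+x_2\le z_1+z_2+4\log\sinh(a/2)$.

In both cases $p_{Z'}\le p_Z+4\log\sinh(a/2)$. Minimality gives $\sinh(a/2)\ge e^{-1/4}>3/4$. \eproof

\begin{prop}\label{perimeter}
We have $F_\sigma(X)\le\frac12\dwp(X,\St_\sigma)^2$.
\end{prop}

{\bf Proof:} Along a smooth unit speed path $F_\sigma$ is locally Lipschitz. At almost every time its derivative is the derivative of $p_Z$ for a minimizing piece $Z$. By the two lemmas this is at most $\sqrt{2F_\sigma}$ in absolute value. Thus $\sqrt{F_\sigma}$ is $(1/\sqrt2)$-Lipschitz. The piece $S\ssm\sigma$ gives $F_\sigma\le2\ell_\sigma$, so $F_\sigma$ tends to zero at $\St_\sigma$. \eproof

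\section{Grafting and projection onto strata}

The space $\overline{\Teich(S)}$ is $\operatorname{CAT}(0)$. The closure of $\St_\tau$ is convex, and it is the metric product of the completed Teichm\"uller spaces of the components of $S\ssm\tau$ (see \cite{Wolpert:compl}). The nearest point projection $\pi_\tau$ onto it is $1$-Lipschitz. We need one more property.

\begin{prop}[{Bridgeman-Bromberg, \cite[Section 4]{BB}}]\label{proj}
If $i(\sigma,\tau)=0$ then $\pi_\tau(\St_\sigma)\subset\overline{\St_{\sigma\cup\tau}}$.
\end{prop}

The projection to one factor depends on all of $X$. We replace it by a construction that treats the components separately. Let $\operatorname{gr}_\tau X\in\St_\tau$ be obtained by cutting $X$ along the geodesic $\tau$ and attaching a half-infinite flat cylinder to each boundary component.

\begin{lemma}\label{graft}
We have $\dwp(X,\operatorname{gr}_\tau X)\le8\sqrt{\ell_\tau(X)}$.
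\end{lemma}

{\bf Proof:} Put $\ell=\ell_\tau(X)$. Let $X_t$ be the Riemann surface obtained by inserting a flat cylinder of height $t$ at each curve of $\tau$. This is a plumbing family, and it converges to $\operatorname{gr}_\tau X$ as $t\to\infty$ (see \cite{Hensel}). The norm of $\dot X_t$ is at most the $L^2$-norm of any Beltrami differential that represents it.

For $t\le1$ stretch the whole of each cylinder, so that the differential has modulus $1/2t$ there. The hyperbolic metric of $X_t$ is at most the grafted metric (see \cite{McMullen}). The support therefore has hyperbolic area at most $t\ell$, and $\|\dot X_t\|^2\le\ell/4t$.

For $t\ge1$ stretch the middle half of each cylinder, with modulus $1/t$. By the Schwarz lemma for the cylinder, the hyperbolic density on the middle half is at most $\sqrt2\pi/t$. So $\|\dot X_t\|^2\le\pi^2\ell/t^3$.

The total length is at most $(1+2\pi)\sqrt\ell$. \eproof

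\begin{prop}\label{transplant}
If $Z$ avoids $\sigma$ and $X'$ is a transplant of $(X,Z)$, then
$$\dwp(X',\St_\sigma)\le\dwp(X,\St_\sigma)+16\sqrt{p_Z(X)}.$$
\end{prop}

{\bf Proof:} Let $\tau=\partial Z$ and $D=\dwp(X,\St_\sigma)+8\sqrt{p_Z(X)}$. By Lemma \ref{graft} the point $\operatorname{gr}_\tau X$ is within $D$ of $\St_\sigma$. It is fixed by $\pi_\tau$, so by Proposition \ref{proj} it is within $D$ of $\overline{\St_{\sigma\cup\tau}}$.

In the product $\overline{\St_\tau}$, the subset $\overline{\St_{\sigma\cup\tau}}$ puts no condition on the factors coming from $Z$. The points $\operatorname{gr}_\tau X$ and $\operatorname{gr}_\tau X'$ have the same coordinates in all the other factors. Hence $\operatorname{gr}_\tau X'$ is within $D$ of the corresponding stratum for $X'$. Apply Lemma \ref{graft} to $X'$. \eproof

{\bf Proof of Theorem \ref{local}:} Take a piece realizing $F_\sigma(X)$ and use Propositions \ref{perimeter} and \ref{transplant}, with $1+16/\sqrt2<13$. \eproof

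\section{Nets and the upper bound}

In this section and the next $X$ is a closed surface of genus $h$. Later $h$ will be either $g$ or the genus of a transplant.

Let $\iota$ be the injectivity radius function and let $\epsilon=1/100$. The components of $\{\iota<\epsilon\}$ are called {\em tubes}. Their $2$-neighborhoods are disjoint embedded annuli of bounded area. A tube with core $\gamma$ has half-width at most $\log(1/\ell_\gamma)$. Over a distance $d$, the function $\sinh\iota$ changes by a factor of at most $e^d$.

A {\em net} is a finite set $P\subset X$ such that
\begin{itemize}
\item $\iota>\epsilon/2$ on $P$, and distinct points of $P$ are more than $1/2$ apart;
\item every point with $\iota\ge\epsilon$ is within distance $1$ of $P$.
\end{itemize}
It is {\em fresh} if $\iota\ge\epsilon$ on $P$ and its points are more than $1$ apart. Fresh nets exist, by maximality. The balls of radius $\epsilon/2$ about the points of a net are embedded and disjoint. So $|P|\le Ch$, and a set whose $1$-neighborhood has bounded area contains boundedly many points of $P$.

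Let $\Delta(P)$ be the Delaunay decomposition of $X$ with vertex set $P$, cut into geodesic triangles by diagonals. Loops and multiple edges are allowed.

We want to regard the two ends of a tube as close to each other. For a non-trivial free homotopy class $\gamma$, let $\lambda_\gamma(x)$ be the length of the shortest loop through $x$ in this class. Put
$$\rho(x,y)=\min\Big\{d(x,y),\ \min_\gamma\big(\lambda_\gamma(x)+\lambda_\gamma(y)\big)\Big\}.$$
Moving $x$ a distance $d$ changes $\rho(x,y)$ by at most $2d$.

\begin{lemma}\label{delaunay}
Let $P$ be a net.
\begin{enumerate}
\item Each edge of $\Delta(P)$ has length at most $2$ or lies in the $1$-neighborhood of a tube. Its endpoints satisfy $\rho\le5$.
\item Each ball of radius $1$, and the $1$-neighborhood of each tube, meets boundedly many edges. In particular the valence is bounded and there are at most $Ch$ edges. Their total length is at most $C(h+\theta(X))$.
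\item If $p,q\in P$ and $\rho(p,q)\le100$, then $p$ and $q$ are joined by a path with boundedly many edges.
\end{enumerate}
\end{lemma}

{\bf Proof:} A lift of an edge is a chord of a disk in $\mathbb H^2$ with no lift of a point of $P$ in its interior. Suppose that the disk has radius $R>1$. Then the concentric open disk of radius $R-1$ has no point with $\iota\ge\epsilon$, so it lies in a lift of one tube. The edge then lies in the $1$-neighborhood of this tube and has length at most $2+2\log(1/\ell_\gamma)$. At its endpoints $\lambda_\gamma\le2+2\epsilon$. This proves (1).

Boundedly many edges of length at most $2$ start at a given vertex, because $\iota>\epsilon/2$ on $P$. The $1$-neighborhood of a tube is an annulus with boundedly many vertices. The edges contained in it have disjoint interiors and are pairwise non-homotopic, so their number is bounded by Euler's formula. This gives (2).

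For (3) we claim that $p$ and $q$ lie in a connected set $U$ whose $2$-neighborhood has bounded area. If $d(p,q)\le100$ take a ball. Otherwise take $U=\{\lambda_\gamma\le100\}$ for a suitable $\gamma$. The set $\{\lambda_\gamma\le A\}$ is the image of an annulus of area at most $4\sinh(A/2)$ in the cover associated to $\gamma$, which proves the claim.

If $U$ meets a tube, then it contains a point of the closure of that tube with $\iota\ge\epsilon/2$. Hence $U$ meets boundedly many tubes. A Voronoi cell that meets $U$ has its center within distance $1$ of $U$ or of one of these tubes. So $U$ meets boundedly many Voronoi cells, and their centers span a connected subgraph of $\Delta(P)$. \eproof

\begin{lemma}\label{pieces}
There are at most $e^{C(h+L+\theta(X))}$ pieces $Z$ with $p_Z(X)\le L$.
\end{lemma}

{\bf Proof:} A multi-curve bounds at most $2^{2h}$ pieces, so it is enough to count geodesic multi-curves $\tau$ of length at most $L$. Move the vertices of $\Delta(P)$ slightly so that they lie on no closed geodesic. Then $\tau$ is a normal curve, and it is determined by the numbers $x_e$ of its crossings with the edges $e$.

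Let $L_e$ be the length of $\tau$ in the $1$-neighborhood of $e$. By Lemma \ref{delaunay}, $\sum L_e\le CL$. Each crossing gives a segment of length $2$ in the $1$-neighborhood of a fixed lift of $e$. This neighborhood projects to $X$ with multiplicity at most $Ce^{2|e|}$, since $\iota\ge c$ at the endpoints of $e$. Thus $x_e\le Ce^{2|e|}L_e$.

There are at most $e^{C(h+L)}$ choices for the integers $\lceil L_e\rceil$. For each choice there are at most $\prod_e(1+Ce^{2|e|}\lceil L_e\rceil)\le e^{C(h+L+\theta(X))}$ choices for the $x_e$. \eproof

We can now prove the upper bound. Finding short curves as cycles in a homologically injective subgraph is a known method; see \cite{BPS}.

\begin{prop}\label{upper}
We have $\InRad_k(g)\le C\left(\sqrt{k\log g}+k\log g/\sqrt g\right)$.
\end{prop}

{\bf Proof:} By the upper bound in Theorem \ref{diam} we may assume that $g$ is large and $k\le\eta g$, for a small universal $\eta$.

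Suppose that $X$ has fewer than $k$ tubes. Choose a spanning subgraph of $\Delta(P)$ whose complement is a disk. It has $2g-1$ more edges than vertices, and its mod $2$ cycles correspond bijectively to $H_1(X;\mathbb Z/2)$. Delete the edges that meet the $1$-neighborhood of a tube. For each core with non-zero class, also delete an edge of the corresponding cycle. If $\eta$ is small, the edges that remain outnumber the vertices by at least $g$. They all have length at most $2$.

There are at most $Cg$ vertices. So as long as the excess of edges is at least $g/2$, there is an embedded cycle with at most $C\log g$ edges \cite{AHL}. Deleting its vertices lowers the excess by at most $C\log g$. We obtain in this way $j=\min\{k,\lfloor cg/\log g\rfloor\}$ disjoint cycles. Their classes are non-zero, distinct, and different from those of the cores. Together with the cores they form a multi-curve.

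By Theorem \ref{wolpert}, a move of length $C\sqrt{j\log g}$ makes these $j$ curves as short as we like, along with all the curves made very short in earlier steps. After at most $\lceil k/j\rceil$ steps we reach a surface with at least $k$ tubes. It is within $C\sqrt k$ of $\partial_k$. The total distance is at most $Ck\sqrt{(\log g)/j}$. \eproof

\section{Bounding the volume near the strata}

Our goal in this section is the following estimate. We let $\partial_0$ be the whole space.

\begin{theorem}\label{coarse}
For all $h\ge2$ and $k,r,L\ge0$,
$$\Prob_h\big(\dwp(X,\partial_k)\le r,\ \theta(X)\le L\big)\ \le\ e^{C(h+L+r\sqrt h)}\,h^{-k/3}.$$
\end{theorem}

By the {\em type} of a triangulation we mean its class up to orientation preserving homeomorphism. We bound the number of types near $\partial_k$, the number of types that can be reached from a given one, and the volume occupied by one type.

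\subsubsection*{Counting types near the strata}

\begin{lemma}\label{nodal}
On surfaces of genus $h$ with at least $k$ simple closed geodesics of length less than $\epsilon$, the triangulations $\Delta(P)$ have at most $e^{Ch}h^{2h-k/3}$ types.
\end{lemma}

{\bf Proof:} First, there are at most $e^{CE}E^{2\gamma}$ rooted maps of genus $\gamma$ with $E$ edges. Indeed, such a map is built from a plane spanning tree, by adding $2\gamma$ edges to get a map with one face, and then adding disjoint chords in this face. The tree and the chords can be chosen in $e^{CE}$ ways. The $2\gamma$ edges can be chosen in at most $(2E)^{4\gamma}/(2\gamma)!\le e^{CE}E^{2\gamma}$ ways.

Add the $k$ geodesics to $\Delta(P)$. Each of them has boundedly many crossings with the edges. Cut along them and cap off with disks. We obtain connected maps of genera $h_i$ with $E_i$ edges, where $E=\sum E_i\le Ch$. Let $a$ be the number of these with $h_i>0$, and let $\beta$ be the first Betti number of the dual graph. Then $h=\beta+\sum h_i$.

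List the components by a depth-first search of a spanning tree of the dual graph. There are $e^{Ch}$ choices for the plane tree and the numbers $E_i$ and $h_i$. Since $E_i^2\le e^{2E_i}$, there are then at most $e^{Ch}E^{2\sum h_i-2a}$ choices for the maps. There are $e^{Ch}$ ways to mark the capping faces, to mark those used by the tree, and to choose on each a vertex that fixes the gluing. The remaining $2\beta$ faces can be paired in at most $(2\beta)^\beta$ ways. Altogether there are at most $e^{Ch}h^{2h-\beta-2a}$ types.

The dual graph has $k+1-\beta-a$ vertices of genus zero, and each has valence at least $3$. So $2k\ge3(k+1-\beta-a)$, and hence $\beta+2a\ge k/3$. \eproof

\subsubsection*{Following a path}
A {\em move} on a graph is one of the following: attach a new leaf, join two vertices with a common neighbor, delete an edge, or delete an isolated vertex. The next lemma is a case of the theorem of Sleator, Tarjan and Thurston \cite{STT}. We recall their argument.

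\begin{lemma}\label{stt}
Starting from a graph with $v$ vertices, at most $C(D)^{v+n}$ isomorphism classes can be reached by at most $n$ moves through graphs of valence at most $D$.
\end{lemma}

{\bf Proof:} Give the edge ends at each vertex distinct numbers in $\{1,\dots,D\}$. Regard a move as destroying the vertices that it involves and creating new copies of those that survive. At most $v+3n$ vertices ever exist. Label each with the local description of the move that destroys it and its role in that move, or with a blank. The alphabet depends only on $D$.

Suppose that the labels on a connected set of current vertices fit together to describe a move. Looking at the first of these vertices to be destroyed, we see that they are all destroyed by exactly this move. The move commutes with all the moves that precede it, so it may be performed at once. Always perform the first available move in a fixed ordering, and list the labels as the vertices are created. This word, of length at most $v+3n$, determines the final graph. \eproof

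\begin{prop}\label{path}
For each type $\Delta_0$ and each $r$ there is a list of at most $e^{C(h+r\sqrt h)}$ types with the following property. If $X_0$ has a fresh net with triangulation of type $\Delta_0$, and $\dwp(X_0,X_1)\le r$, then $X_1$ has a net whose triangulation is on the list.
\end{prop}

{\bf Proof:} Call a simple graph $G$ on a net {\em admissible} if all pairs with $\rho\le10$ are adjacent and all adjacent pairs have $\rho\le20$. By Lemma \ref{delaunay} it has bounded valence, and vertices adjacent in one of $G$ and $\Delta(P)$ are at bounded distance in the other. So the isomorphism class of $G$ and the type of $\Delta(P)$ each determine the other up to $e^{Ch}$ choices. By Lemma \ref{stt}, it is enough to pass from an admissible graph on the given net to an admissible graph for $X_1$ in $C(h+r\sqrt h)$ moves, keeping the valence bounded.

Represent the geodesic from $X_0$ to $X_1$ by metrics on a fixed surface, as in Section 1. By Cauchy-Schwarz,
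$$I=\iint|\mu_t|\,dA\,dt\le r\sqrt{4\pi h}.$$
Divide time into intervals on each of which the metrics are $1.01$-bi-Lipschitz to one another. Begin with the given net and the edges with $\rho\le10$. At the end of each interval update as follows.
\begin{enumerate}
\item Discard the vertices with $\iota\le\epsilon/2$. While two vertices are at distance at most $1/2$, discard one of them.
\item While some point with $\iota\ge\epsilon$ is at distance more than $1$ from all vertices, add it.
\item Keep the edges between surviving vertices that have $\rho\le20$. Add all missing edges with $\rho\le10$.
\end{enumerate}
The result is an admissible graph on a net.

Each addition or deletion takes boundedly many moves. To see this, use the metric at the start of the interval. A new vertex has $\iota\ge\epsilon/2$, so it is within distance $3$ of an old vertex, and we attach it there as a leaf. By Lemma \ref{delaunay} the endpoints of each new edge are now at bounded distance in the graph. We create the edge along a shortest path and erase the temporary edges. Deletions are made last. The valence stays bounded throughout.

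The number of additions is at most the number of deletions plus $Ch$. It remains to show that there are at most $CI$ deletions. For a vertex $p$ present at time $t$, let $a_p(t)$ be the supremum of $|\mu_t|$ on the ball $B(p,21)$. We have $\iota\ge c$ on this ball. The mean value inequality for holomorphic functions gives $a_p(t)\le C\int_{B(p,22)}|\mu_t|\,dA$. These balls have bounded overlap, so
$$\int\sum_pa_p(t)\,dt\le CI.$$

The quantities $\iota$, $d$ and $\rho$ are minima of lengths. So their logarithmic derivatives are bounded almost everywhere by the supremum of $|\mu_t|$ on a minimizer. If $p$ is discarded, then during its life either $\iota(p)$ fell from $\epsilon$ to $\epsilon/2$, or its distance to another vertex fell from $1$ to $1/2$. In both cases the integral of $a_p$ over the life of $p$ is at least $\log2$. So at most $CI$ vertices are discarded, and at most $CI$ edges go with them.

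If an edge $pq$ is deleted while its endpoints survive, then during its life $\rho(p,q)$ rose from $10$ to $20$. So the integral of $a_p+a_q$ over the life of the edge is at least $\log2$. As the valence is bounded, there are at most $CI$ such deletions. \eproof

\subsubsection*{The volume of one type}

\begin{lemma}\label{volume}
Fix a triangulation with $E$ edges of a closed surface of genus $h$. Let $U$ be the set of points of Teichm\"uller space at which it can be realized with total edge length at most $\Lambda$. Then $U$ has Weil-Petersson volume at most $e^{C(E+\Lambda)}$.
\end{lemma}

{\bf Proof:} Pass to the barycentric subdivision, so that the vertices of each triangle are ordered. We only need a map homotopic to the identity, so we may send the new vertices to old ones. This multiplies $E$ and $\Lambda$ by bounded factors. After dividing $U$ into $e^{C(E+\Lambda)}$ subsets, we may assume that each edge $e$ has length at most a fixed integer $n_e$, with $\sum n_e\le\Lambda+E$.

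A flat connection assigns matrices $A_e\in SL_2(\R)$ to the edges, with $A_{01}A_{12}=A_{02}$ on each triangle. We use the entries of $u_e=e^{-n_e/2}A_e$ as coordinates $u\in\R^{4E}$. The connections with positively oriented Fuchsian holonomy form a manifold $\mathcal R$, which is open and closed in the set of flat connections. It submerses onto Teichm\"uller space, and the fibers are finite unions of orbits of the gauge group. By choosing frames at the vertices, we see that each fiber over $U$ has a point with $|u_e|^2\le2e^{-n_e}\cosh n_e\le2$ for all $e$.

By Goldman's theorem \cite{Goldman}, the Weil-Petersson form is a universal multiple of the cup product. Its pull-back to $\mathcal R$ is therefore a universal multiple of
$$\omega=\sum_{\rm triangles}\pm\operatorname{tr}\left(A_{01}^{-1}dA_{01}\wedge dA_{12}\,A_{12}^{-1}\right).$$
This is a sum of at most $CE$ terms of the form $f\,du_i\wedge du_j$. If $u_i$ and $u_j$ are entries of $u_e$ and $u_{e'}$, then $|f|\le Ce^{n_e+n_{e'}}|u_e||u_{e'}|$. Put $n=3h-3$. Then $\omega^n/n!$ is a sum of at most $e^{CE}$ multiples of coordinate forms $du_J$, and each edge occurs at most four times in each of them. On the ball $B=\{|u|\le\sqrt{2E}+2\}$ every coefficient is at most
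$$C^n\prod_e\big(e^{n_e}(1+|u_e|)\big)^4\le e^{C(E+\Lambda)}.$$

We now choose a slice. By the theorems of Sard and Fubini there is a point $v$ with $|v|\le1$ such that $|u-v|^2$ is a Morse function on almost every fiber. The non-degenerate fiberwise critical points form a manifold $\Sigma$ of dimension $2n$. Taking the nearest point to $v$ in each fiber, we see that $\Sigma\cap B$ covers almost all of $U$.

A point is critical if $u-v$ is orthogonal to the gauge directions, and these directions depend linearly on $u$. So $\Sigma$ is open in a real algebraic set defined by equations of degree at most $2$. By Milnor's bound \cite{Milnor}, each fiber of a coordinate projection $u_J\colon\Sigma\to\R^{2n}$ has at most $3^{4E}$ regular points. A ball of radius $R$ in $\R^{2n}$ has volume $(\pi R^2)^n/n!\le e^{\pi R^2}$. The area formula gives $\int_{\Sigma\cap B}|du_J|\le e^{CE}$, and the lemma follows. \eproof

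{\bf Proof of Theorem \ref{coarse}:} We may assume $k\ge1$. If $\dwp(X,\partial_k)\le r$, then $X$ is within $r+1$ of a smooth surface with $k$ geodesics shorter than $\epsilon$. By Lemma \ref{nodal} and Proposition \ref{path}, $X$ has a net whose triangulation has one of $e^{C(h+r\sqrt h)}h^{2h-k/3}$ types. If $\theta(X)\le L$, the total edge length is at most $C(h+L)$. By Lemma \ref{volume} each type accounts for volume at most $e^{C(h+L)}$. The volume of $\M_h$ is at least $e^{-Ch}h^{2h}$, by (\ref{volbounds}) below. \eproof

\section{Removing the dependence on the genus}

\subsubsection*{Preliminary estimates}
Let $V_{\gamma,b}(\ell)$ be the volume of the moduli space of surfaces of genus $\gamma$ with $b$ labelled geodesic boundary components of lengths $\ell=(\ell_i)$. Write $V_{\gamma,b}=V_{\gamma,b}(0)$, $V_g=V_{g,0}$ and $N=2\gamma-2+b$. Mirzakhani \cite[Lemma 3.2]{Mirzakhani:growth} proved that
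$$V_{\gamma,b}\le V_{\gamma,b}(\ell)\le e^{\sum\ell_i/2}V_{\gamma,b},\qquad V_{\gamma,b+1}\ge cNV_{\gamma,b},\qquad V_{\gamma,b+4}\le V_{\gamma+1,b+2}.$$
Mirzakhani and Zograf \cite{MZ} proved that $V_{\gamma,b}\asymp(4\pi^2)^N(N-1)!/\sqrt N$ for $b\le3$. Together these give, for all $\gamma$ and $b$,
\begin{equation}\label{volbounds}
c^NN!\ \le\ V_{\gamma,b}\ \le\ C(4\pi^2)^N(N-1)!/\sqrt N,
\end{equation}
and the upper bound is attained up to a constant when $b=0$. Mirzakhani's integration formula \cite{Mirzakhani:simple} then gives
\begin{equation}\label{meantheta}
\int\theta\,d\Prob_g\ \le\ \frac C{V_g}\Big(V_{g-1,2}+\sum_{i=1}^{g-1}V_{i,1}V_{g-i,1}\Big)\ \le\ C.
\end{equation}
We need a weaker statement that is uniform in the boundary.

\begin{lemma}\label{thin}
The surfaces with $\theta\le C(N+\sum\ell_i)$ account for at least half of $V_{\gamma,b}(\ell)$.
\end{lemma}

{\bf Proof:} Give a connected surface the weight $(|\chi|-1)!$, and multiply the weights over components. We claim that the sum of the weights, over all topological ways to cut along one curve, is at most $CN$ times the original weight. It is enough to treat a connected surface.

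A non-separating cut does not change the weight. A cut into parts with $|\chi|=N_1$ and $N_2$ is determined by a division of the $b\le N+2$ boundary labels into sets of sizes at most $N_1+1$ and $N_2+1$. There are at most $\binom{N+2}{N_1+1}$ such divisions. The claim follows from
$$\sum_{N_1+N_2=N}\binom{N+2}{N_1+1}(N_1-1)!(N_2-1)!\le\sum_{N_1+N_2=N}\frac{(N+2)!}{N_1^2N_2^2}\le CN!.$$

So the types of ordered multi-curves with $j$ components have total weight at most $(CN)^jN!$. The function $e^\theta$ is at most the sum of $\prod_{\alpha\in\tau}1/\ell_\alpha$ over all multi-curves $\tau$ whose components are shorter than $1$. In the integration formula each $1/\ell_\alpha$ cancels the length of a twist circle. Hence
$$\int e^\theta\ \le\ e^{C(N+\sum\ell_i)}\sum_{j\ge0}\frac{(CN)^j}{j!}N!\ \le\ e^{C(N+\sum\ell_i)}V_{\gamma,b}(\ell).$$
Now apply Markov's inequality. \eproof

\subsubsection*{Transplanting into smaller genus}
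The next proposition is the main estimate. When $k=0$ the condition on $\sigma$ is vacuous.

\begin{prop}\label{moment}
Let $1\le L\le g/10$, and let $k\ge0$ and $0\le m\le L$ be integers. For $X\in\M_g$, let $n(X)$ be the number of non-empty connected pieces $Z$ such that
\begin{itemize}
\item $m(Z)=m$ and $p_Z(X)\le L$;
\item $Z$ avoids a multi-curve $\sigma$ with $|\sigma|=k$ and $\dwp(X,\St_\sigma)^2\le L$.
\end{itemize}
Then
$$\int_{\{\theta\le L\}}n(X)\,d\Prob_g\ \le\ e^{CL}\left(\frac Lg\right)^mL^{-k/3}.$$
\end{prop}

{\bf Proof:} Let $Z$ be one of these pieces, on a surface with $\theta\le L$, and suppose that $\hat Z$ has $b$ boundary components. At most $3L$ of them have length at least $1/3$, and at most $2\theta(X)$ are shorter. So $b\le5L$. The genus of $Z$ is $\gamma=g-(m+b)/2$. Put
$$h=\lceil10L\rceil,\qquad\gamma'=h-(m+b)/2.$$
Both $\gamma$ and $\gamma'$ are at least $3$. Replacing $\hat Z$ by a connected surface of genus $\gamma'$ gives a transplant of genus $h$.

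Label the boundary components of $\hat Z$. Fix the topological type of the exterior, together with the way the labelled components are attached to it. Let $\mathcal E$ be the moduli space of hyperbolic structures on this exterior, with variable boundary lengths $\ell$. In Fenchel-Nielsen coordinates adapted to $\partial Z$ the volume form is a product. As in \cite{Mirzakhani:simple}, it follows that the volume on the space of triples $(X,Z,\mbox{labelling})$ decomposes into three parts:
\begin{itemize}
\item a measure $\nu$ on $\mathcal E$;
\item the Weil-Petersson volume on the moduli space of $\hat Z$, with boundary lengths $\ell$;
\item the uniform probability measure on the twists along $\partial Z$.
\end{itemize}
The measure $\nu$ includes the lengths of the twist circles and the symmetry factors of the exterior. It is the same for $\gamma$ and for $\gamma'$.

Let $\Omega\subset\mathcal E$ be the Borel set of exteriors with the following properties: $\sum\ell_i\le L$; the geodesics in the exterior, including $\partial Z$, contribute at most $L$ to $\theta$; and every filling by a connected surface of genus $\gamma'$ is within $17\sqrt L$ of $\partial_k$. By Proposition \ref{transplant}, every piece that we are counting has its exterior in $\Omega$. So the integral in the statement is at most
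\begin{equation}\label{big}
\sum_{\rm types}\frac1{b!}\int_\Omega\frac{V_{\gamma,b}(\ell)}{V_g}\,d\nu.
\end{equation}
By (\ref{volbounds}) we have $V_{\gamma,b}(\ell)/V_g\le Ce^{L/2}g^{-m}$ and $V_{\gamma',b}(\ell)/V_h\ge e^{-Ch}h^{-m}$ on $\Omega$. Therefore (\ref{big}) is at most $e^{CL}(L/g)^m$ times
\begin{equation}\label{small}
\sum_{\rm types}\frac1{b!}\int_\Omega\frac{V_{\gamma',b}(\ell)}{V_h}\,d\nu.
\end{equation}

The sum (\ref{small}) is the expected number of connected pieces $Z'$ with exterior in $\Omega$, in a random surface $X'$ of genus $h$. By Lemma \ref{thin}, we lose at most a factor of $2$ by requiring $\theta(\hat Z')\le CL$. We claim that then $\theta(X')\le CL$. Only the short geodesics that cross $\partial Z'$ remain to be considered. Their collars are disjoint, and $\partial Z'$ crosses the collar of such a geodesic $\alpha$ in length at least $\log(1/\ell_\alpha)$. So they contribute at most $L$.

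By Lemma \ref{pieces}, a surface with $\theta(X')\le CL$ has at most $e^{CL}$ pieces of perimeter at most $L$. Hence (\ref{small}) is at most
$$e^{CL}\,\Prob_h\big(\dwp(X',\partial_k)\le17\sqrt L,\ \theta(X')\le CL\big).$$
By Theorem \ref{coarse} this is at most $e^{CL}L^{-k/3}$. \eproof

To obtain connected pieces we use the Cheeger constant. Mirzakhani \cite{Mirzakhani:growth} proved that it is at least a universal $c_0>0$ with probability tending to $1$. Put $K=1+1/c_0$.

\begin{lemma}\label{cheeger}
Suppose that $X$ has Cheeger constant at least $c_0$, that $L\le g/10$, and that $p_Z(X)+m(Z)\le L/K$. Then $Z$ has a component $Z_0$ with $p_{Z_0}(X)\le L$ and $m(Z)\le m(Z_0)\le L$.
\end{lemma}

{\bf Proof:} The components of $Z$ with at most half the area of $X$ have total area at most $p_Z(X)/c_0$. Together with the exterior they have area at most $2\pi L$. Exactly one component of $Z$ remains, and we take it as $Z_0$. \eproof

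\section{Random surfaces and extremal surfaces}

{\bf Proof of Theorem \ref{random}:} We may assume that $k_0\le\sqrt g$ and that $g$ is large. By (\ref{meantheta}) and Mirzakhani's theorem, we may restrict to surfaces with $\theta(X)\le k_0$ and Cheeger constant at least $c_0$. Let $a>0$ be a small universal constant.

Suppose first that $k\ge k_0$ and that $L=ak\log k$ is at most $g/10$. Note that $L\ge k$. If $\dwp(X,\partial_k)^2<L/K$, then $\dwp(X,\St_\sigma)^2<L/K$ for some $\sigma$ with $|\sigma|=k$. Proposition \ref{perimeter} and Lemma \ref{cheeger} give a connected piece that avoids $\sigma$ and has $p_Z\le L$ and $m(Z)\le L$. By Proposition \ref{moment}, summed over $m$, this has probability at most
$$(L+1)e^{CL}L^{-k/3}\le k^{-k/4}.$$
The sum over $k\ge k_0$ tends to zero. This proves the theorem in this range of $k$, where the first term of the bound dominates up to a constant.

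Suppose next that $k\log g\ge g/a$. By Theorem \ref{coarse} with $h=L=g$, the probability that $\dwp(X,\partial_k)\le ak\log g/\sqrt g$ is at most
$$e^{3Cak\log g}g^{-k/3}\le g^{-k/4}.$$
Again the sum over $k$ tends to zero. In this range the second term of the bound dominates.

For the remaining $k$ both terms are at most $C\sqrt g$. The distance to $\partial_k$ is non-decreasing in $k$, and it is at least $c\sqrt g$ at the end of the first range. \eproof

\subsubsection*{Lengthening the short geodesics}
For small $k$ we must replace $\log k$ by $\log g$. Put $s=\frac1{20}\log g$.

\begin{lemma}\label{surgery}
For every large $g$ there is a surface $X'$ of genus $g$ with systole at least $s$ and the following property. If $Z$ is a piece and $L'=p_Z(X')+m(Z)$ lies in $[s,g^{3/5}]$, then $m(Z)\le CL'/\log g$.
\end{lemma}

{\bf Proof:} With probability tending to $1$ a surface $X$ has the following properties.
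\begin{enumerate}
\item We have $\theta(X)\le s/4$, and the Cheeger constant is at least $c_0$.
\item The primitive closed geodesics shorter than $s$ are simple, and their $s$-neighborhoods are disjoint embedded annuli.
\item For each integer $L\in[s,g^{2/3}]$, every connected piece with $p_Z(X)\le L$ and $m(Z)\le L$ has $m(Z)\le C_1L/\log g$.
\end{enumerate}
Property (2) follows from the results of Monk and Thomas \cite{MT} on tangle-free surfaces. For (3) apply Proposition \ref{moment} with $k=0$. If $C_1$ is a large universal constant, the probability that (1) holds and (3) fails is at most
$$\sum_{L\ge s}\ \sum_{m>C_1L/\log g}e^{CL}g^{-m/3}\le\sum_{L\ge s}2e^{-L},$$
which tends to zero. Fix such an $X$.

For each primitive geodesic $\gamma$ shorter than $s$, define $w_\gamma$ by $\ell_\gamma\cosh w_\gamma=s$. Then $w_\gamma\le\log(2s)+\theta(X)\le s/2$. Remove the open $w_\gamma$-neighborhood of $\gamma$, and identify the two boundary circles by reflection in $\gamma$. This gives a surface $X^*$ of genus $g$ with seams of length $s$. Let $X'$ be the hyperbolic surface conformal to $X^*$.

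In a conformal coordinate near a seam, the density of $X^*$ has the form
$$\frac1{\cos(y_0+|y|)}=\max\left\{\frac1{\cos(y_0+y)},\frac1{\cos(y_0-y)}\right\}.$$
This is the maximum of two densities of curvature $-1$. By Ahlfors' form of the Schwarz lemma \cite{Ahlfors:schwarz}, the metric of $X^*$ is at most that of $X'$.

Every essential closed curve in $X^*$ has length at least $s$. Indeed, a shorter curve that meets a seam stays in the glued collar, where radial projection to the seam is $1$-Lipschitz. A shorter curve that misses the seams lies in $X$ and is homotopic to a power of one of the geodesics $\gamma$. It stays at distance at least $w_\gamma$ from $\gamma$, so its length is at least $\ell_\gamma\cosh w_\gamma=s$. Both cases are impossible. Hence the systole of $X'$ is at least $s$.

Define a homeomorphism $X^*\to X$ by stretching the distance coordinate linearly from $[w_\gamma,s]$ to $[0,s]$ in each half collar. It is $2$-Lipschitz, and we use it to mark $X'$. Then $p_Z(X)\le2p_Z(X')$ for every piece. Given $Z$ as in the statement, apply Lemma \ref{cheeger} and property (3) on $X$ with $L=\lceil2KL'\rceil$. \eproof

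We can now complete the proof of the main theorem.\medskip

\noindent{\bf Theorem \ref{main}}
{\em For all $g\ge2$ and $1\le k\le 3g-3$,
$$\InRad_k(g)\ \asymp\ \sqrt{k\log g}+\frac{k\log g}{\sqrt g}.$$}

{\bf Proof:} The upper bound is Proposition \ref{upper}. As $\InRad_k(g)>0$, it is enough to prove the lower bound for large $g$. For $k\ge\sqrt g$ it follows from Theorem \ref{random}.

Let $k<\sqrt g$, so that the first term dominates, and let $X'$ be the surface from Lemma \ref{surgery}. Let $|\sigma|=k$, and let $Z$ realize $L'=F_\sigma(X')$. We claim that $L'\ge ck\log g$.

This is clear if $L'>g^{3/5}$. Otherwise $Z$ is neither empty nor all of $S$, so $L'\ge s$. Each curve of $\sigma$ either belongs to $\partial Z$ or lies in the interior of $X'\ssm Z$. Therefore
$$k\le|\partial Z|+\frac32m(Z)\le\frac{L'}s+\frac{CL'}{\log g},$$
which proves the claim. By Proposition \ref{perimeter}, $\dwp(X',\St_\sigma)^2\ge2L'\ge ck\log g$ for every such $\sigma$. \eproof

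\end{document}
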